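\documentclass[11pt]{amsart}

\usepackage[margin=3.2cm]{geometry}
\usepackage{amssymb, amsmath}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{theorem}[equation]{Theorem}

\def\IR{\mathbb R}
\def\IZ{\mathbb Z}
\def\eps{\varepsilon}

\newcommand{\inj}{\operatorname{inj}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Sph}{\mathbb{S}}

\begin{document}

\title[Maximizing metrics via sign-changing potentials]{Maximizing the first eigenvalue on non-orientable surfaces via sign-changing potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Matthiesen and Siffert that, under two spectral gap conditions, a closed non-orientable surface carries a metric maximizing the first eigenvalue normalized by area. The proof rests on a single penalized problem for Schr\"odinger operators. It needs neither maximizers in conformal classes nor any bubbling analysis.
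\end{abstract}

\maketitle

\section{Introduction}

Let $(S,g)$ be a closed, connected Riemannian surface and let $\lambda_1(S,g)$ be the smallest positive eigenvalue of its Laplacian $\Delta=-\operatorname{div}\nabla$. The supremum
\[
\Lambda_1(S)=\sup_g \lambda_1(S,g)\area(S,g)
\]
over all smooth metrics is finite \cite{yang_yau, li_yau, karpukhin}, and one would like to know whether it is attained. Hersch \cite{hersch} settled this for the sphere, Li and Yau \cite{li_yau} for the projective plane, and Nadirashvili \cite{nadirashvili} for the torus. The last of these papers also relates maximizers to minimal surfaces in spheres.

\smallskip

Let $\Sigma_\gamma$ be the closed orientable surface of genus $\gamma$, and let $\Sigma_\delta^K$ be the connected sum of $\delta$ projective planes, with $\Sigma_0^K=\Sph^2$. We abbreviate $\Lambda_1(\gamma)=\Lambda_1(\Sigma_\gamma)$ and $\Lambda_1^K(\delta)=\Lambda_1(\Sigma_\delta^K)$. Petrides \cite{petrides} proved that $\Lambda_1(\gamma)$ is attained whenever it exceeds $\Lambda_1(\gamma-1)$. Our subject is the non-orientable counterpart of his result.

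\begin{theorem}[Matthiesen--Siffert \cite{MS}] \label{main}
Let $\delta\geq1$ and suppose that
\[
\Lambda_1^K(\delta)>\max\big\{\Lambda_1^K(\delta-1),\ \Lambda_1(\lfloor(\delta-1)/2\rfloor)\big\}.
\]
Then $\Sigma=\Sigma_\delta^K$ carries a metric $g$, smooth except for at most finitely many conical singularities, with $\lambda_1(\Sigma,g)\area(\Sigma,g)=\Lambda_1^K(\delta)$.
\end{theorem}

The metric will have the form $g=Vh$, where $h$ is a smooth metric and $V\geq0$ is a smooth function. As usual, $\lambda_1$ of such a metric is the infimum of $\int|\nabla u|^2dv_h/\int Vu^2dv_h$ over those $u\in H^1$ with $\int Vu\,dv_h=0$ and $\int Vu^2dv_h>0$.

The hypothesis is now known to hold for every $\delta$, by work of Karpukhin, Petrides and Stern \cite{kps}; see also \cite{petrides2}. Their proof of existence on all non-orientable surfaces takes Theorem~\ref{main} as an input.

\smallskip

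The proof in \cite{MS} follows \cite{petrides}. It starts from the existence of a maximizer in each conformal class \cite{petrides, nadirashvili_sire} and studies the associated harmonic maps on degenerating surfaces, using the energy identity of \cite{zhu}. Concentration at a point, in a cylinder, and in a M\"obius strip are excluded separately, by arguments from \cite{kokarev, girouard}. The cases $\delta=1,2$ rely on the explicitly known maximizers. Degenerating conformal classes were studied further in \cite{km}, and in the presence of symmetries in \cite{kkms}. For a fixed conformal class, other existence proofs are given in \cite{knpp, ks}, and shorter ones by Vinokurov \cite{vinokurov1, vinokurov2}. Vinokurov's proofs use Clarke's subdifferential calculus and the regularity theory of harmonic maps.

\smallskip

We use none of these results. Instead, we maximize
\[
\int_S \Big(V-\frac\eps2V^2\Big)
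\]
among potentials $V$ \emph{of arbitrary sign} for which $\Delta-V$ has at most one negative eigenvalue. The maximizer turns out to be smooth and positive, and this is used twice. First, it shows that $\int V\leq\Lambda_1(S)$ for all such potentials. Since signs are allowed, potentials can be cut off and moved to another surface, so one test function excludes every kind of degeneration and concentration. Second, the maximizers satisfy a pointwise bound as soon as they do not concentrate, so the passage to the limit needs only linear elliptic theory. Beyond that theory, we quote only uniformization, the collar theorem, Cheeger--Gromov compactness, and the finiteness of $\Lambda_1$.

Several ingredients are borrowed. Maximizing over sign-changing potentials, and showing that the maximizer is non-negative, is the idea of Nadirashvili--Sire \cite{nadirashvili_sire} and Grigor'yan--Nadirashvili--Sire \cite{gns}. They impose a bound $|V|\leq N$, and Corollary~\ref{signed} below is essentially their result. Our quadratic penalty replaces their balayage argument by the maximum principle. It leads to the Ginzburg--Landau equation, which Karpukhin and Stern \cite{ks} brought into the subject through a min-max construction. A different penalty was used for the conformal Laplacian in \cite{gpa}. Deriving the Euler--Lagrange equation by convex separation goes back to \cite{nadirashvili, esi}, and test functions with disjoint supports are used as in \cite{girouard, kokarev, petrides}. The last step in the proof of Lemma~\ref{sup} is the usual way of excluding vortices \cite{bbh}. What appears to be new is the use of the quadratic penalty here, and the treatment of degenerations by Lemma~\ref{transplant}.

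\smallskip

\textbf{Outline.}
Section~\ref{comp} recalls that conformal classes can only degenerate by developing long cylinders. In Section~\ref{penal} we solve the penalized problem, and in Section~\ref{maximize} we prove Theorem~\ref{main}. The one topological fact we need is proved in Appendix~\ref{topology}.

\section{Compactness of conformal classes} \label{comp}

Let $\Sigma=\Sigma^K_\delta$ with $\delta\geq1$. Call a metric on $\Sigma$ \emph{normalized} if it has constant curvature $\pm1$, or is flat with area one. By uniformization, every conformal class contains a normalized metric.

A \emph{cylinder of length $L$} in $(\Sigma,h)$ is an open set conformally identified with $(0,L)\times\IR/2\pi\IZ$. We refer to the curves $\{t\}\times\IR/2\pi\IZ$ as its \emph{circles}, and call the cylinder \emph{essential} if they are not null-homotopic. The following version of Mumford's criterion \cite{mumford} is standard.

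\begin{prop} \label{compact}
Let $(h_k)$ be normalized metrics on $\Sigma$. Assume that, for some $L$, none of the $(\Sigma,h_k)$ contains an essential cylinder of length $L$. Then $\inf_k\inj(\Sigma,h_k)>0$, and there are diffeomorphisms $\sigma_k$ such that a subsequence of $\sigma_k^*h_k$ converges smoothly to a metric on $\Sigma$.
\end{prop}

\begin{proof}
It suffices to bound the injectivity radius from below. Indeed, the area is fixed, so the diameter is then bounded. The Cheeger--Gromov theorem gives smooth subconvergence modulo diffeomorphisms for closed manifolds, orientable or not, with uniform bounds on the diameter, on $1/\inj$, and on the curvature and each of its derivatives; see \cite[Theorem 2.3]{hamilton}. So we show that a normalized metric with small injectivity radius has a long essential cylinder. For $\delta=1$ the injectivity radius is always $\pi/2$.

For $\delta=2$ the surface is the quotient of $\IR^2$ by the group generated by $(x,y)\mapsto(x+a,-y)$ and $(x,y)\mapsto(x,y+b)$, where $ab=1$. Its injectivity radius is $\min\{a,b\}/2$. The strips $\{0<x<a\}$ and $\{0<y<b/2\}$ project to essential cylinders of lengths $2\pi a/b$ and $\pi b/(2a)$, and one of these is large if $\min\{a,b\}$ is small.

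For $\delta\geq3$ take a shortest closed geodesic; it is simple and has length $2\inj$. Its preimage in the orientation cover consists of one or two disjoint simple closed geodesics of length $\ell\leq4\inj$. By the collar theorem \cite[Theorem 4.1.1]{buser}, they have disjoint tubular neighborhoods
\[
\Big((-w,w)\times\IR/2\pi\IZ,\ d\rho^2+\big(\tfrac{\ell}{2\pi}\big)^2\cosh^2\rho\,d\varphi^2\Big),
\qquad \sinh w\,\sinh\tfrac\ell2=1.
\]
The deck involution permutes the halves $\{\rho>0\}$, $\{\rho<0\}$ of these collars. If it preserved a half, it would rotate the adjacent geodesic, having no fixed points, and would therefore preserve the orientation. Hence each half projects injectively to $\Sigma$. Its image is an essential cylinder of length $\frac{2\pi}{\ell}\int_0^w d\rho/\cosh\rho$, which tends to infinity as $\ell\to0$.
\end{proof}

\section{A penalized problem} \label{penal}

In this section $(S,h)$ is any closed, connected Riemannian surface, and integrals are taken with respect to $h$. Recall that $H^1(S)$ embeds compactly into $L^p(S)$ for every $p<\infty$. For $V\in L^2(S)$ put
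\[
Q_V(u)=\int_S \big(|\nabla u|^2-Vu^2\big),\qquad u\in H^1(S).
\]
The operator $\Delta-V$ defined by this form is bounded below and has discrete spectrum. We call $V$ \emph{admissible} if $Q_V$ is not negative definite on any two-dimensional subspace, that is, if $\Delta-V$ has at most one negative eigenvalue.

Suppose that $V\geq0$ is smooth and not identically zero. Then $Q_V(1)<0$, and the $Q_V$-orthogonal complement of the constants is $\{u:\int Vu=0\}$. Thus, for such $V$,
\begin{equation} \label{adm}
V \text{ is admissible}\iff\lambda_1(S,Vh)\geq1 .
\end{equation}

\begin{prop} \label{penalized}
For every $\eps>0$ the functional $J_\eps(V)=\int_S(V-\frac\eps2V^2)$ has a maximizer $V$ among the admissible potentials. It is smooth and positive, and there is a smooth map $F\colon S\to\IR^n$ with linearly independent components such that
\begin{equation} \label{GL}
\Delta F=VF,\qquad |F|^2=1-\eps V .
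\end{equation}
\end{prop}

\begin{proof}
The zero potential is admissible, so a maximizing sequence is bounded in $L^2$. We may assume that it converges weakly, $V_j\rightharpoonup V$. Then $Q_{V_j}\to Q_V$ on every two-dimensional subspace of $H^1$, so $V$ is admissible. Since $J_\eps$ is weakly upper semicontinuous, $V$ is a maximizer.

\smallskip

Let $E=\ker(\Delta-V)$, a finite-dimensional space. We claim that $1-\eps V$ lies in the convex cone of finite sums of squares of elements of $E$. This cone is closed in $L^2$, because it is generated by the convex hull of $\{u^2:u\in E,\ \int u^2=1\}$, which is compact and does not contain $0$. If the claim fails, separation gives $W\in L^2$ with $\int W(1-\eps V)>0\geq\int Wu^2$ for all $u\in E$. After subtracting a small positive constant from $W$, we have
\begin{equation} \label{sep}
\int_S W(1-\eps V)>0,\qquad \int_S Wu^2<0\quad\text{for all }u\in E\setminus\{0\}.
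\end{equation}
The first inequality says that $J_\eps(V+tW)>J_\eps(V)$ for small $t>0$. So there are $t_j\downarrow0$ for which $V+t_jW$ is not admissible.

Let $H\subset H^1$ be the $L^2$-orthogonal complement of the negative eigenspace of $\Delta-V$. It has codimension at most one, and $Q_V\geq0$ on $H$, with equality only on $E$. As $V+t_jW$ is not admissible, we find $u_j\in H$ with $\|u_j\|_{L^4}=1$ and $Q_{V+t_jW}(u_j)<0$. In other words,
\[
0\leq Q_V(u_j)<t_j\int_S Wu_j^2 .
\]
Hence $(u_j)$ is bounded in $H^1$, and a subsequence converges weakly in $H^1$ and strongly in $L^4$ to some $u\in H\setminus\{0\}$. In the limit $Q_V(u)\leq0$, so $u\in E$, and $\int Wu^2\geq0$. This contradicts \eqref{sep} and proves the claim.

\smallskip

We have found $F\in H^1(S,\IR^n)$ satisfying \eqref{GL}. The right-hand side of $\Delta F=\eps^{-1}(1-|F|^2)F$ lies in every $L^p$ with $p<\infty$, so $F$ and $V$ are smooth by elliptic regularity. Replacing $\IR^n$ by the span of the image of $F$ makes the components linearly independent. Applying $\Delta$ to $|F|^2=1-\eps V$ gives
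\begin{equation} \label{bochner}
\frac\eps2\Delta V+|F|^2V=|\nabla F|^2 .
\end{equation}
At a negative minimum of $V$ we would have $\Delta V\leq0$ and $|F|^2>1$, which is incompatible with \eqref{bochner}. So $V\geq0$, and by the strong maximum principle either $V>0$ or $V\equiv0$. The latter is impossible, since small positive constants are admissible and have $J_\eps>0$.
\end{proof}

\begin{cor} \label{signed}
Every admissible $W\in L^2(S)$ satisfies $\int_S W\leq\Lambda_1(S)$.
\end{cor}

\begin{proof}
Let $V$ be the maximizer of $J_\eps$. Then $Vh$ is a smooth metric with $\lambda_1\geq1$ by \eqref{adm}, so $J_\eps(W)\leq J_\eps(V)\leq\area(S,Vh)\leq\Lambda_1(S)$. Now let $\eps\to0$.
\end{proof}

Next we bound the maximizers pointwise, independently of $\eps$ and $n$.

\begin{lemma} \label{sup}
There is an absolute constant $\theta\in(0,1)$ with the following property. Let $h$ have constant curvature $-1$, $0$ or $1$, let $0<r<\min\{1,\inj(S,h)\}$, and let $V,F$ be as in Proposition~\ref{penalized}. If $\int_{B_r(x)}V\leq\theta$ for all $x\in S$, then $V\leq1/(\theta r^2)$.
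\end{lemma}

\begin{proof}
Let $M=V(x_0)$ be the maximum of $V$, and suppose that $M>1/(\theta r^2)$.

On the Euclidean disc $D_r$, differentiating Green's representation formula at the center gives, for any smooth vector-valued function $f$,
\[
|\nabla f(0)|\leq\frac2r\sup|f|+\frac1{2\pi}\int_{D_r}\frac{|\Delta f(y)|}{|y|}\,dy .
\]
Each ball $B_r(x)$ is conformal to $D_r$, with $x$ corresponding to $0$ and with a conformal factor between two absolute positive constants. Since $|F|\leq1$ and $|\Delta F|\leq V$, it follows that
\[
|\nabla F(x)|\leq C\Big(\frac1r+\int_{B_r(x)}\frac{V}{d(x,\cdot)}\Big)
\leq C'\Big(\frac1r+Ms+\frac\theta s\Big)\qquad\text{for } 0<s<r,
\]
where we split the integral at distance $s$, and $C,C'$ are absolute constants. Take $s=\sqrt{\theta/M}<r$. Each of the three terms is then at most $\sqrt{\theta M}$. We fix $\theta\in(0,1)$ with $3C'\sqrt\theta\leq1/8$, and obtain
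\[
|\nabla F|\leq\sqrt M/8\qquad\text{on } S.
\]
As $\Delta V(x_0)\geq0$, equation \eqref{bochner} gives $(1-\eps M)M\leq M/64$, and so $1/\eps\leq2M$. Therefore
\[
|\nabla V|\leq\frac2\eps|F||\nabla F|\leq\frac12M^{3/2}.
\]
Thus $V\geq M/2$ on the ball of radius $M^{-1/2}<r$ about $x_0$, whose area is at least $2/M$. This yields $\int_{B_r(x_0)}V\geq1>\theta$, a contradiction.
\end{proof}

\section{Existence of a maximizer} \label{maximize}

From now on $\Sigma=\Sigma_\delta^K$ with $\delta\geq1$, and
\[
\Lambda=\Lambda_1^K(\delta),\qquad \Lambda_*=\max\big\{\Lambda_1^K(\delta-1),\ \Lambda_1(\lfloor(\delta-1)/2\rfloor)\big\}.
\]
We first move a piece of an admissible potential to another surface. The new potential in general changes sign, which is why we need Corollary~\ref{signed}.

\begin{lemma} \label{transplant}
Let $V$ be a smooth admissible potential on $(\Sigma,h)$. Let $U\subset\Sigma$ be an open set that embeds into a closed surface $S$, and let $\eta\in C_c^\infty(U)$ with $0\leq\eta\leq1$. Then $-Q_V(\eta)\leq\Lambda_1(S)$.
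\end{lemma}

\begin{proof}
View $U$ as a subset of $S$, and give $S$ a metric that agrees with $h$ near $\supp\eta$. Define $W=V\eta^2-\eta\Delta\eta$ on $U$ and $W=0$ on $S\setminus U$. For $u\in H^1(S)$ we have $|\nabla(\eta u)|^2=\eta^2|\nabla u|^2+\langle\nabla\eta,\nabla(\eta u^2)\rangle$, so integration by parts gives
\[
Q_V(\eta u)=\int_S\big(\eta^2|\nabla u|^2-Wu^2\big)\leq Q_W(u).
\]
If $Q_W$ were negative definite on a two-dimensional space, then $u\mapsto\eta u$ would map this space injectively to one on which $Q_V$ is negative definite. So $W$ is admissible on $S$, and $-Q_V(\eta)=\int_SW\leq\Lambda_1(S)$ by Corollary~\ref{signed}.
\end{proof}

The next lemma rules out both degeneration and concentration.

\begin{lemma} \label{neck}
There is a constant $C_0=C_0(\delta)$ with the following property. Let $V\geq0$ be a smooth admissible potential on $(\Sigma,h)$, let $N$ be a positive integer, and let $A\subset\Sigma$ be a cylinder of length $N^2$. If $\int_\Sigma V>\Lambda_*+C_0/N$, then one of the circles of $A$ bounds a disc $D$, and $\int_{D\setminus A}V\leq C_0/N$.
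\end{lemma}

\begin{proof}
Fix a smooth function $\psi\colon[0,1]\to[0,1]$ that equals $1$ near the endpoints and $0$ near $1/2$, and set $C_0=\Lambda+2\pi\int_0^1(\psi')^2$.

Divide $A$ into $N$ cylinders of length $N$. Since $\int_\Sigma V\leq\Lambda$ by Corollary~\ref{signed}, the integral of $V$ over one of them, say $\{t_0<t<t_0+N\}$, is at most $\Lambda/N$. Let $\eta=\psi((t-t_0)/N)$ on this cylinder and $\eta=1$ elsewhere. Then $\eta$ vanishes near the circle $c=\{t=t_0+N/2\}$. By the conformal invariance of the Dirichlet energy,
\begin{equation} \label{cost}
\int_\Sigma V(1-\eta^2)+\int_\Sigma|\nabla\eta|^2\leq\frac{C_0}N,
\qquad\text{and hence}\qquad -Q_V(\eta)>\Lambda_* .
\end{equation}

If $\Sigma\setminus c$ were connected, it would embed into $\Sigma^K_{\delta-1}$ or $\Sigma_{\lfloor(\delta-1)/2\rfloor}$ by Lemma~\ref{cut}, and \eqref{cost} would contradict Lemma~\ref{transplant}. So $\Sigma\setminus c$ has two components $U_1,U_2$, and $\eta=\eta_1+\eta_2$ with $\eta_i\in C_c^\infty(U_i)$. The supports are disjoint and $V$ is admissible, so $Q_V(\eta_1)$ and $Q_V(\eta_2)$ are not both negative. Say $Q_V(\eta_2)\geq0$. Then $-Q_V(\eta_1)\geq-Q_V(\eta)>\Lambda_*$. By Lemmas~\ref{transplant} and \ref{cut} again, $D=\Sigma\setminus U_1$ must be a disc. Finally,
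\[
\int_{D\setminus A}V\leq\int_\Sigma V\eta_2^2\leq\int_\Sigma|\nabla\eta_2|^2\leq\frac{C_0}N. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Take smooth metrics on $\Sigma$ with $\lambda_1=1$ and area tending to $\Lambda$. Write them as $W_kh_k$ with $h_k$ normalized. By \eqref{adm}, $W_k$ is admissible on $(\Sigma,h_k)$. Choose $\eps_k\downarrow0$ such that $\eps_k\int W_k^2\,dv_{h_k}\to0$, and let $V_k$ and $F_k\colon\Sigma\to\IR^{n_k}$ be given by Proposition~\ref{penalized} for $h_k$ and $\eps_k$. Then
\[
\Lambda\geq\int_\Sigma V_k\,dv_{h_k}\geq J_{\eps_k}(V_k)\geq J_{\eps_k}(W_k)\longrightarrow\Lambda .
\]
Since $\Lambda>\Lambda_*$, we can fix $N$ with $C_0/N<\min\{\theta,\Lambda-\Lambda_*\}$. After discarding finitely many $k$, Lemma~\ref{neck} applies to every $V_k$ and every cylinder of length $N^2$ in $(\Sigma,h_k)$.

\smallskip

\emph{Uniform bounds.}
By Lemma~\ref{neck}, no such cylinder is essential. By Proposition~\ref{compact}, we may pass to a subsequence and pull back by diffeomorphisms so that $h_k\to h$ smoothly and $\inj(\Sigma,h_k)>r_0$ for some $r_0\in(0,1)$.

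The balls $B_{r_0}(x)\subset(\Sigma,h_k)$ are all isometric, and a punctured disc has infinite conformal length. So there is $r\in(0,r_0)$, independent of $x$ and $k$, such that $\{r<d_{h_k}(x,\cdot)<r_0\}$ is a cylinder of length $N^2$. Each of its circles bounds a ball about $x$. It bounds no disc on the other side, as $\Sigma$ is not a sphere. Thus Lemma~\ref{neck} gives $\int_{B_r(x)}V_k\,dv_{h_k}\leq\theta$ for all $x$ and $k$, and Lemma~\ref{sup} gives
\[
0<V_k\leq M:=1/(\theta r^2).
\]

\smallskip

\emph{Passing to the limit.}
For large $k$, every linear combination $u$ of the components of $F_k$ satisfies $\int|\nabla u|^2dv_h\leq2M\int u^2dv_h$. So $n_k$ is at most the number of eigenvalues of $(\Sigma,h)$ in $[0,2M]$, and we may assume that $n_k=n$ is constant. Since $|F_k|\leq1$ and $|\Delta_{h_k}F_k|\leq M$, the maps $F_k$ are bounded in $W^{2,4}$. Along a subsequence, $F_k\to F$ weakly in $W^{2,4}$ and strongly in $C^1$, and $V_k\to V$ weakly-$*$ in $L^\infty$. The forms $Q_{V_k}$ converge on every two-dimensional subspace of $H^1$, so $V$ is admissible on $(\Sigma,h)$. Moreover, since $\eps_kV_k\to0$ uniformly,
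\[
\int_\Sigma V\,dv_h=\Lambda,\qquad \Delta F=VF,\qquad |F|=1 .
\]
Applying $\Delta$ to $|F|^2=1$ gives $V=|\nabla F|^2$. Hence $F\in C^{1,1/2}$ solves $\Delta F=|\nabla F|^2F$, and $F$ and $V$ are smooth by Schauder theory.

Let $g=Vh$. Its area is $\Lambda$, and $\lambda_1(\Sigma,g)\geq1$ by \eqref{adm}. Every component $u$ of $F$ satisfies $\int Vu=0$ and $Q_V(u)=0$, and at least one has $\int Vu^2>0$. So $\lambda_1(\Sigma,g)=1$, and $\lambda_1(\Sigma,g)\area(\Sigma,g)=\Lambda$.

\smallskip

\emph{The singularities.}
We recall the classical description of the zeros of $V$. In a conformal coordinate $z$ centered at any point, $g=4|F_z|^2|dz|^2$, and the equation for $F$ reads
\[
(F_z)_{\bar z}=-(F_{\bar z}\cdot F_z)F=:BF_z
\]
with a smooth matrix-valued function $B$. For any such $B$, the system $P_{\bar z}=BP$ has a smooth invertible matrix solution near $0$ \cite{koszul_malgrange}. Then $P^{-1}F_z$ is holomorphic. So either $F_z\equiv0$ near $0$, or $F_z=z^m\zeta$ with an integer $m\geq0$ and a smooth $\zeta$ with $\zeta(0)\neq0$. The set of points at which the first alternative holds is therefore open and closed, and it is empty because $V\not\equiv0$. Hence $V$ has finitely many zeros. Near each of them $g=4|z|^{2m}|\zeta|^2|dz|^2$, which is a conical singularity of angle $2\pi(m+1)$.
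\end{proof}

\appendix

\section{Cutting a surface along a circle} \label{topology}

Recall that $\chi(\Sigma_\gamma)=2-2\gamma$ and $\chi(\Sigma_\delta^K)=2-\delta$. Recall also that a compact connected surface with non-empty boundary has $\chi\leq0$ unless it is a disc.

\begin{lemma} \label{cut}
Let $c$ be a two-sided simple closed curve in $\Sigma=\Sigma_\delta^K$, and let $U$ be a component of $\Sigma\setminus c$. Unless $\Sigma\setminus U$ is a disc, $U$ embeds into $\Sigma^K_{\delta-1}$ or into $\Sigma_{\lfloor(\delta-1)/2\rfloor}$.
\end{lemma}

\begin{proof}
Close up each end of $U$ with a disc to obtain a closed surface $S$. If $c$ does not separate, then $\chi(S)=\chi(\Sigma)+2$. If $c$ separates and $\Sigma\setminus U$ is not a disc, then
\[
\chi(S)=\chi(\Sigma)-\chi(\Sigma\setminus U)+1\geq\chi(\Sigma)+1 .
\]
In both cases $\chi(S)\geq3-\delta$. So $S=\Sigma^K_{\delta'}$ with $\delta'\leq\delta-1$, or $S=\Sigma_\gamma$ with $2\gamma\leq\delta-1$. Attaching the missing cross caps, respectively handles, inside one of the added discs does not affect $U$.
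\end{proof}

\begin{thebibliography}{KKMS24}

\bibitem[BBH94]{bbh}
F.~Bethuel, H.~Brezis, F.~H\'elein, \emph{Ginzburg--Landau vortices}, Birkh\"auser, 1994.

\bibitem[Bus92]{buser}
P.~Buser, \emph{Geometry and spectra of compact Riemann surfaces}, Birkh\"auser, 1992.

\bibitem[EI03]{esi}
A.~El Soufi, S.~Ilias, \emph{Extremal metrics for the first eigenvalue of the Laplacian in a conformal class}, Proc. Amer. Math. Soc. 131 (2003), 1611--1618.

\bibitem[Gir09]{girouard}
A.~Girouard, \emph{Fundamental tone, concentration of density, and conformal degeneration on surfaces}, Canad. J. Math. 61 (2009), 548--565.

\bibitem[GNS16]{gns}
A.~Grigor'yan, N.~Nadirashvili, Y.~Sire, \emph{A lower bound for the number of negative eigenvalues of Schr\"odinger operators}, J. Differential Geom. 102 (2016), 395--408.

\bibitem[GP22]{gpa}
M.~Gursky, S.~P\'erez-Ayala, \emph{Variational properties of the second eigenvalue of the conformal Laplacian}, J. Funct. Anal. 282 (2022).

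\bibitem[Ham95]{hamilton}
R.~Hamilton, \emph{A compactness property for solutions of the Ricci flow}, Amer. J. Math. 117 (1995), 545--572.

\bibitem[Her70]{hersch}
J.~Hersch, \emph{Quatre propri\'et\'es isop\'erim\'etriques de membranes sph\'eriques homog\`enes}, C. R. Acad. Sci. Paris S\'er. A-B 270 (1970), A1645--A1648.

\bibitem[Kar16]{karpukhin}
M.~Karpukhin, \emph{Upper bounds for the first eigenvalue of the Laplacian on non-orientable surfaces}, Int. Math. Res. Not. (2016); arXiv:1503.08493.

\bibitem[KKMS24]{kkms}
M.~Karpukhin, R.~Kusner, P.~McGrath, D.~Stern, \emph{Embedded minimal surfaces in $\mathbb S^3$ and $\mathbb B^3$ via equivariant eigenvalue optimization}, arXiv:2402.13121.

\bibitem[KM19]{km}
M.~Karpukhin, V.~Medvedev, \emph{On the Friedlander--Nadirashvili invariants of surfaces}, arXiv:1901.09443.

\bibitem[KNPP20]{knpp}
M.~Karpukhin, N.~Nadirashvili, A.~Penskoi, I.~Polterovich, \emph{Conformally maximal metrics for Laplace eigenvalues on surfaces}, arXiv:2003.02871.

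\bibitem[KPS25]{kps}
M.~Karpukhin, R.~Petrides, D.~Stern, \emph{Existence of metrics maximizing the first Laplace eigenvalue on closed surfaces}, arXiv:2505.05293.

\bibitem[KS24]{ks}
M.~Karpukhin, D.~Stern, \emph{Min-max harmonic maps and a new characterization of conformal eigenvalues}, J. Eur. Math. Soc. 26 (2024).

\bibitem[Kok14]{kokarev}
G.~Kokarev, \emph{Variational aspects of Laplace eigenvalues on Riemannian surfaces}, Adv. Math. 258 (2014), 191--239.

\bibitem[KM58]{koszul_malgrange}
J.-L.~Koszul, B.~Malgrange, \emph{Sur certaines structures fibr\'ees complexes}, Arch. Math. 9 (1958), 102--109.

\bibitem[LY82]{li_yau}
P.~Li, S.-T.~Yau, \emph{A new conformal invariant and its applications to the Willmore conjecture and the first eigenvalue of compact surfaces}, Invent. Math. 69 (1982), 269--291.

\bibitem[MS21]{MS}
H.~Matthiesen, A.~Siffert, \emph{Existence of metrics maximizing the first eigenvalue on non-orientable surfaces}, J. Spectr. Theory 11 (2021); arXiv:1703.01264.

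\bibitem[Mum71]{mumford}
D.~Mumford, \emph{A remark on Mahler's compactness theorem}, Proc. Amer. Math. Soc. 28 (1971), 289--294.

\bibitem[Nad96]{nadirashvili}
N.~Nadirashvili, \emph{Berger's isoperimetric problem and minimal immersions of surfaces}, Geom. Funct. Anal. 6 (1996), 877--897.

\bibitem[NS15]{nadirashvili_sire}
N.~Nadirashvili, Y.~Sire, \emph{Conformal spectrum and harmonic maps}, Mosc. Math. J. 15 (2015), 123--140.

\bibitem[Pet14]{petrides}
R.~Petrides, \emph{Existence and regularity of maximal metrics for the first Laplace eigenvalue on surfaces}, Geom. Funct. Anal. 24 (2014), 1336--1376.

\bibitem[Pet24]{petrides2}
R.~Petrides, \emph{Geometric spectral optimization on surfaces}, arXiv:2410.13347.

\bibitem[Vin25]{vinokurov1}
D.~Vinokurov, \emph{Conformal optimization of eigenvalues on surfaces with symmetries}, arXiv:2502.03756.

\bibitem[Vin26]{vinokurov2}
D.~Vinokurov, \emph{Eigenvalue optimization via a first-variation formula}, arXiv:2606.31869.

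\bibitem[YY80]{yang_yau}
P.~Yang, S.-T.~Yau, \emph{Eigenvalues of the Laplacian of compact Riemann surfaces and minimal submanifolds}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 7 (1980), 55--63.

\bibitem[Zhu10]{zhu}
M.~Zhu, \emph{Harmonic maps from degenerating Riemann surfaces}, Math. Z. 264 (2010), 63--85.

\end{thebibliography}

\end{document}
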